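\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pO}{{\partial\Omega}}
\begin{document}

\title[Oscillating Robin problems]{A short proof of the sharp convergence rate for oscillating Robin problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Key words and phrases:} Periodic homogenization; Robin problem; Gauss map.}

\begin{abstract}
We give short proofs of the two homogenization theorems of Geng and Zhuge for elliptic systems whose Robin coefficient oscillates periodically. On smooth strictly convex domains, their auxiliary Neumann problem is replaced by one integration by parts along the meridians of the Gauss sphere. The argument is the same in all dimensions $d\ge3$, and it improves their $L^2$ rates to the optimal rate $O(\e)$ for homogenized solutions in $H^2$.
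\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge3$, be a bounded Lipschitz domain with outer unit normal $n$. This paper deals with the homogenization of the Robin problem
\begin{equation}\label{Robin}
\left\{
\begin{aligned}
-\operatorname{div}\big(A(x/\e)\nabla u_\e\big)&=F &\quad&\text{in }\Omega,\\
n\cdot A(x/\e)\nabla u_\e+b(x/\e)u_\e&=g &\quad&\text{on }\pO,
\end{aligned}
\right.
\end{equation}
where $u_\e$ takes values in $\R^m$ and $0<\e\le1$. Repeated indices are summed, and $f^\e(x)$ stands for $f(x/\e)$. The hypotheses on the real coefficients $A=(a_{ij}^{\alpha\beta})$ and $b=(b^{\alpha\beta})$ are as follows.
\begin{itemize}
\item Ellipticity: for some $\mu>0$ and all $y\in\R^d$, $\xi\in\R^{m\times d}$, $\eta\in\R^m$,
\begin{equation}\label{cond.ell}
A(y)\xi\cdot\xi\ge\mu|\xi|^2,\qquad b(y)\eta\cdot\eta\ge\mu|\eta|^2.
\end{equation}
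\item Periodicity and regularity: with $\T^d=\R^d/\Z^d$,
\begin{equation}\label{cond.per}
A\in L^\infty(\T^d),\qquad b\in C(\T^d).
\end{equation}
\end{itemize}

We omit the target space from the notation for function spaces. Fix $F$ in the dual of $H^1(\Omega)$ and $g\in H^{-1/2}(\pO)$. Let $\widehat A$ be the homogenized matrix, recalled in Section~\ref{sec.qual}, let $\bar b=\int_{\T^d}b$, and put
\begin{align*}
\B_\e(u,\varphi)&=\int_\Omega A^\e\nabla u\cdot\nabla\varphi+\int_\pO b^\e u\cdot\varphi\,d\sigma,\\
\B_0(u,\varphi)&=\int_\Omega \widehat A\nabla u\cdot\nabla\varphi+\int_\pO \bar b u\cdot\varphi\,d\sigma.
\end{align*}
These forms are bounded and coercive on $H^1(\Omega)$, uniformly in $\e$. Hence there are unique $u_\e,u_0\in H^1(\Omega)$ such that
\begin{equation}\label{eq.var}
\B_\e(u_\e,\varphi)=\langle F,\varphi\rangle+\langle g,\varphi\rangle=\B_0(u_0,\varphi)
\qquad\text{for all }\varphi\in H^1(\Omega).
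\end{equation}
They are the weak solutions of \eqref{Robin} and of the Robin problem with the constant coefficients $(\widehat A,\bar b)$.

J. Geng and J. Zhuge \cite{GZ} proved a qualitative and a quantitative theorem on the convergence of $u_\e$ to $u_0$. We simplify the proofs of both, and obtain the second, which is their main result, in a sharp form.

\subsection{Qualitative homogenization}
The function $b^\e$ may fail to average out on a flat piece of $\pO$ with a rational normal. The following condition excludes this.

\begin{definition}
The domain $\Omega$ is \emph{non-resonant} if $n(x)\notin\R\Z^d$ for $\sigma$-almost every $x\in\pO$.
\end{definition}

Under this condition, equidistribution was proved for $C^1$ surfaces by S.~Kim, K.-A.~Lee and H.~Shahgholian \cite{KLS}, and for Lipschitz surfaces in \cite{GZ}; see \cite[Corollary 1.4]{KSS} for curves. The proofs in \cite{KLS,GZ} compare the surface with its tangent planes at an intermediate scale, chosen by means of Egorov's theorem. We use the divergence theorem instead, and obtain a brief proof of the next result.

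\begin{theorem}[{\cite[Theorem 1.2]{GZ}}]\label{thm.qual}
Assume \eqref{cond.ell} and \eqref{cond.per}, and let $\Omega$ be a non-resonant bounded Lipschitz domain. As $\e\to0$, we have $u_\e\to u_0$ weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$, and $A^\e\nabla u_\e\to\widehat A\nabla u_0$ weakly in $L^2(\Omega)$.
\end{theorem}

\subsection{Convergence rates}
As in \cite{GZ}, a bounded smooth convex domain is called \emph{strictly convex} if its principal curvatures are everywhere positive. For such domains and smooth $b$, \cite[Theorem 1.3]{GZ} states that, for every $\delta\in(0,1)$, the error $\norm{u_\e-u_0}_{L^2(\Omega)}$ is at most
\begin{equation}\label{est.GZ}
\begin{cases}
C_\delta\,\e^{\frac78-\delta}\big(\norm{u_0}_{W^{1,\infty}(\Omega)}+\norm{u_0}_{H^2(\Omega)}\big)&\text{if }d=3,\\
C_\delta\,\e^{1-\delta}\big(\norm{u_0}_{W^{1,\infty}(\Omega)}+\norm{u_0}_{H^2(\Omega)}\big)&\text{if }d=4,\\
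C_\delta\,\e^{\frac34+\frac{3}{4(d-1)}-\delta}\norm{u_0}_{W^{2,d/2}(\Omega)}&\text{if }d\ge5.
\end{cases}
\end{equation}
Each exponent here is less than $1$, and each norm controls $\norm{u_0}_{H^2(\Omega)}$. All three bounds are therefore contained in our main theorem.

\begin{theorem}\label{thm.rate}
Assume \eqref{cond.ell} and \eqref{cond.per}. Let $b\in C^\infty(\T^d)$, and let $\Omega\subset\R^d$, $d\ge3$, be smooth and strictly convex. If $u_0\in H^2(\Omega)$, then
\begin{equation}\label{est.main}
\norm{u_\e-u_0}_{L^2(\Omega)}\le C\e\norm{u_0}_{H^2(\Omega)},
\end{equation}
where $C$ depends only on $A$, $b$ and $\Omega$.
\end{theorem}

The rate is optimal in every dimension, even for the Laplacian in a ball (Remark~\ref{rmk.sharp}). We know of no earlier proof of \eqref{est.main} with an oscillating Robin coefficient.

For Dirichlet and Neumann conditions, \eqref{est.main} is due to G.~Griso \cite{Griso} for equations and to T.~Suslina \cite{Sus1,Sus2} for systems. Z.~Shen and J.~Zhuge \cite{SZ} simplified the method, and C.~Ye and J.~Cui \cite{YC} applied it to Robin conditions independent of $\e$. The method consists of an $O(\e^{1/2})$ energy estimate followed by duality. Like \cite{GZ}, we follow this scheme, and we claim no novelty for it.

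The difficulty specific to \eqref{Robin} is the integral $\int_\pO(b^\e-\bar b)u\cdot\varphi\,d\sigma$, in which $u$ and $\varphi$ have little regularity. In \cite{GZ} it is rewritten by means of a Neumann problem with oscillating data, a device used again in \cite{Salort}. That problem is handled by combining the $L^p$ estimates of H.~Aleksanyan, H.~Shahgholian and P.~Sj\"olin \cite{ASS} with a stationary phase analysis involving the singular Neumann function. The cases $d=3$, $d=4$ and $d\ge5$ then require separate estimates.

Our proof rests on the observation that only one power of $\e$ is needed, and that this costs only one derivative of the amplitude, even at the stationary points:
\begin{equation}\label{est.key}
\bigg|\int_\pO e^{\ii\xi\cdot x}\phi\,d\sigma\bigg|\le\frac{C}{|\xi|}\norm{\phi}_{W^{1,q}(\pO)},
\qquad \frac{d-1}{d-2}<q<\infty.
\end{equation}
In every dimension $d\ge3$, the product of the traces of two functions in $H^2(\Omega)$ lies in such a space. This removes the auxiliary problem, the Neumann function, the results of \cite{ASS} and the division into cases. The proof of \eqref{est.key} is a variant of van der Corput's first derivative test \cite[Chapter VIII]{Stein}. For smooth amplitudes, the faster decay $|\xi|^{-(d-1)/2}$ is classical and goes back to Hlawka and Herz, but we do not use it.

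Apart from \eqref{est.key}, which is proved in full, Theorem~\ref{thm.rate} needs only standard facts on Sobolev spaces, correctors, mollifiers and $H^2$ regularity. They are stated where they are used, and none of them involves oscillation on $\pO$.

\subsection{Organization of the paper}
Sections~\ref{sec.equi} and~\ref{sec.qual} contain the equidistribution theorem and the proof of Theorem~\ref{thm.qual}. Independently of these results, Section~\ref{sec.osc} establishes \eqref{est.key} and Section~\ref{sec.rate} deduces Theorem~\ref{thm.rate}.

\section{An Equidistribution Theorem}\label{sec.equi}

We need equidistribution in the following form, which appears in \cite[Section 2]{GZ}.

\begin{theorem}\label{thm.equi}
Let $\Omega$ be a non-resonant bounded Lipschitz domain and let $f\in C(\T^d)$. Then $f^\e\to\int_{\T^d}f$ weakly-$*$ in $L^\infty(\pO)$ as $\e\to0$.
\end{theorem}

\begin{proof}
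Trigonometric polynomials are dense in $C(\T^d)$. So it suffices to take $f(y)=e^{2\pi\ii k\cdot y}$ with $k\in\Z^d\setminus\{0\}$, and to show that any weak-$*$ limit $f_*$ of $f^\e$ along a sequence $\e\to0$ vanishes. For $\phi\in C^\infty(\R^d)$ and all $j,l$, the divergence theorem gives
\[
\int_\pO(n_j\partial_l-n_l\partial_j)(f^\e\phi)\,d\sigma
=\int_\Omega(\partial_j\partial_l-\partial_l\partial_j)(f^\e\phi)=0.
\]
Multiplying by $\e$ and passing to the limit, we get
\[
\int_\pO(n_jk_l-n_lk_j)f_*\,\phi\,d\sigma=0.
\]
Thus $(n_jk_l-n_lk_j)f_*=0$ almost everywhere, for all $j,l$. At almost every point $n$ is not parallel to $k$, so $f_*=0$.
\end{proof}

\section{Qualitative Homogenization}\label{sec.qual}

We first recall some classical facts; see \cite[Chapter 2]{Shen}. Regard each $a_{ij}$ as an $m\times m$ matrix. The matrix-valued correctors $\chi_j\in H^1(\T^d)$, of mean zero, and the matrix $\widehat A=(\hat a_{ij})$ are defined by
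\begin{equation}\label{eq.cell}
\partial_i(a_{ij}+a_{ik}\partial_k\chi_j)=0,\qquad
\hat a_{ij}=\int_{\T^d}(a_{ij}+a_{ik}\partial_k\chi_j).
\end{equation}
The matrix $\widehat A$ satisfies the ellipticity bound in \eqref{cond.ell}, and the homogenized matrix of the adjoint $A^*$ is $(\widehat A)^*$.

The interior homogenization theorem \cite[Theorem 2.3.2]{Shen} says the following. If $\operatorname{div}(A^\e\nabla v_\e)$ does not depend on $\e$, and $v_\e\to v$ weakly in $H^1(\Omega)$ along a sequence $\e\to0$, then $A^\e\nabla v_\e\to\widehat A\nabla v$ weakly in $L^2(\Omega)$ along that sequence.

\begin{proof}[Proof of Theorem~\ref{thm.qual}]
The functions $u_\e$ are bounded in $H^1(\Omega)$. Hence every sequence $\e\to0$ has a subsequence along which $u_\e$ tends to some $u$, weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$ and $L^2(\pO)$. Along it, $A^\e\nabla u_\e\to\widehat A\nabla u$ weakly in $L^2(\Omega)$. For $\varphi\in H^1(\Omega)$, Theorem~\ref{thm.equi} gives
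\[
\int_\pO b^\e u_\e\cdot\varphi
=\int_\pO b^\e(u_\e-u)\cdot\varphi+\int_\pO b^\e u\cdot\varphi
\longrightarrow\int_\pO\bar bu\cdot\varphi .
\]
So $\B_0(u,\varphi)=\B_0(u_0,\varphi)$ by \eqref{eq.var}, and $u=u_0$. As the limits do not depend on the subsequence, the theorem follows.
\end{proof}

\section{Oscillatory Integrals on the Boundary}\label{sec.osc}

From now on $b$ is smooth and $\Omega$ is smooth and strictly convex. The Gauss map $n:\pO\to\mathbb S^{d-1}$ is then a diffeomorphism. Let $X$ be its inverse and $J>0$ the Jacobian of $X$. The differential $dX_\theta$ is the inverse of the shape operator, so it is a positive definite map of $\theta^\perp$ to itself.

\begin{lemma}\label{lem.key}
Let $\frac{d-1}{d-2}<q<\infty$. Then \eqref{est.key} holds for all $\xi\in\R^d\setminus\{0\}$ and $\phi\in W^{1,q}(\pO)$, with $C$ depending only on $q$ and $\Omega$.
\end{lemma}

\begin{proof}
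By density we may take $\phi$ smooth. Write $\xi=\lambda\omega$ with $\lambda=|\xi|$. For a unit vector $z\perp\omega$, consider the meridian
\[
\theta(r)=\omega\cos r+z\sin r,\qquad 0\le r\le\pi.
\]
The map $(r,z)\mapsto X(\theta(r))$ gives polar coordinates on $\pO$, in which
\[
d\sigma=J\sin^{d-2}r\,dr\,dz.
\]

Fix $z$ and let $\psi(r)=\omega\cdot X(\theta(r))$. Since $\omega=\theta\cos r-\theta'\sin r$ and $dX_\theta(\theta')\perp\theta$, we have
\[
\psi'(r)=-\rho(r)\sin r,\qquad\text{where }\rho=\theta'\cdot dX_\theta(\theta')>0.
\]
The factor $\sin r$, which vanishes at the two stationary points, is also present in $d\sigma$. Thus, with $G(r)=\phi(X(\theta))J(\theta)/\rho$,
\begin{equation}\label{eq.meridian}
\int_0^\pi e^{\ii\lambda\psi}\phi J\sin^{d-2}r\,dr
=\frac{\ii}{\lambda}\int_0^\pi\big(e^{\ii\lambda\psi}\big)'\,G\,\sin^{d-3}r\,dr.
\end{equation}
The function $J/\rho$ is smooth in $(r,\omega,z)$, and these variables range over a compact set. Hence $|G|+|G'|\le C(|\phi|+|\nabla_{\tan}\phi|)$, with $C$ depending only on $\Omega$.

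On any interval $I=(r_1,r_2)\subset(0,\pi)$ containing $\pi/2$, integration by parts gives
\[
\bigg|\int_I\big(e^{\ii\lambda\psi}\big)'G\bigg|
\le|G(r_1)|+|G(r_2)|+\int_I|G'|
\le2|G(\tfrac\pi2)|+2\int_I|G'|.
\]
Take $I=\{r\in(0,\pi):\sin^{d-3}r>t\}$ and integrate over $0<t<1$. By Fubini's theorem,
\begin{align*}
\bigg|\int_0^\pi\big(e^{\ii\lambda\psi}\big)'G\sin^{d-3}r\,dr\bigg|
&\le2|G(\tfrac\pi2)|+2\int_0^\pi|G'|\sin^{d-3}r\,dr\\
&\le C\int_0^\pi\big(|G|+|G'|\big)\sin^{d-3}r\,dr,
\end{align*}
where the last step uses $|G(\frac\pi2)|\le C\int_{\pi/4}^{3\pi/4}(|G|+|G'|)$. We insert this in \eqref{eq.meridian} and integrate in $z$ to obtain
\[
\bigg|\int_\pO e^{\ii\xi\cdot x}\phi\,d\sigma\bigg|
\le\frac C\lambda\int_\pO\frac{|\phi|+|\nabla_{\tan}\phi|}{\sin r}\,d\sigma.
\]
The conjugate exponent of $q$ satisfies $q'<d-1$, so $\int_0^\pi\sin^{d-2-q'}r\,dr$ is finite. Therefore $1/\sin r$ is bounded in $L^{q'}(\pO)$ uniformly in $\omega$, and H\"older's inequality gives \eqref{est.key}.
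\end{proof}

Let $p=\frac{2(d-1)}{d-2}$. The trace operator maps $H^1(\Omega)$ boundedly into $H^{1/2}(\pO)\subset L^p(\pO)$, and hence $H^2(\Omega)$ into $W^{1,p}(\pO)$. We also use the complex interpolation identity
\begin{equation}\label{eq.interp}
\big[L^{p'}(\pO),W^{1,p}(\pO)\big]_{1/2}=H^{1/2}(\pO),
\end{equation}
in which the integrability exponent on the right is $2$ because $\frac12(\frac1{p'}+\frac1p)=\frac12$. On $\R^{d-1}$ this is contained in \cite[Theorems 6.2.3 and 6.4.5]{BL}, and a partition of unity transfers it to $\pO$.

\begin{lemma}\label{lem.bdry}
For $u\in H^2(\Omega)$, $j\in\{1,2\}$ and $\varphi\in H^j(\Omega)$,
\begin{equation}\label{est.bdry}
\bigg|\int_\pO(b^\e-\bar b)u\cdot\varphi\,d\sigma\bigg|
\le C\e^{j/2}\norm{u}_{H^2(\Omega)}\norm{\varphi}_{H^j(\Omega)}.
\end{equation}
\end{lemma}

\begin{proof}
Assume $\norm{u}_{H^2(\Omega)}=1$, so that $\norm{u}_{W^{1,p}(\pO)}\le C$, and denote the integral by $\ell(\varphi)$. By Sobolev's inequality, $W^{1,p}(\pO)\subset L^s(\pO)$ for some finite $s>p$. Define $q$ by $\frac1q=\frac1p+\frac1s$. Then $q>\frac p2=\frac{d-1}{d-2}$, and the product rule and H\"older's inequality give
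\[
\norm{u^\beta\varphi^\alpha}_{W^{1,q}(\pO)}\le C\norm{\varphi}_{W^{1,p}(\pO)}.
\]
Expand $b-\bar b=\sum_{k\ne0}b_ke^{2\pi\ii k\cdot y}$, where $\sum|b_k|<\infty$. Applying Lemma~\ref{lem.key} with $\xi=2\pi k/\e$ and summing over $k$, we find
\[
|\ell(\varphi)|\le C\e\norm{\varphi}_{W^{1,p}(\pO)}\qquad\text{for all }\varphi\in W^{1,p}(\pO).
\]
This proves the case $j=2$. H\"older's inequality also gives $|\ell(\varphi)|\le C\norm{\varphi}_{L^{p'}(\pO)}$. By \eqref{eq.interp}, the two bounds imply $|\ell(\varphi)|\le C\e^{1/2}\norm{\varphi}_{H^{1/2}(\pO)}$, which proves the case $j=1$.
\end{proof}

\section{Convergence Rates}\label{sec.rate}

With Lemma~\ref{lem.bdry} in hand, the argument for Dirichlet and Neumann problems applies. We include the details.

Let $\Omega_\e=\{x\in\Omega:\operatorname{dist}(x,\pO)<\e\}$. Fix $0\le\zeta\in C_0^\infty(B(0,\frac12))$ with $\int\zeta=1$, and let $S_\e$ be convolution with $\e^{-d}\zeta(\cdot/\e)$. For a fixed $P\in L^2(\T^d)$, the following elementary inequalities hold whenever their right-hand sides are finite \cite[Lemmas 3.1--3.4]{SZ}:
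\begin{equation}\label{est.smooth}
\begin{aligned}
\norm{S_\e f-f}_{L^2(\R^d)}&\le C\e\norm{f}_{H^1(\R^d)},\\
\norm{P^\e S_\e f}_{L^2(\R^d)}&\le C\norm{f}_{L^2(\R^d)},\\
\norm{f}_{L^2(\Omega_\e)}+\norm{P^\e S_\e f}_{L^2(\Omega_\e)}&\le C\e^{1/2}\norm{f}_{H^1(\R^d)}.
\end{aligned}
\end{equation}

Choose $\eta_\e\in C_0^\infty(\Omega)$ with $0\le\eta_\e\le1$, $\eta_\e=1$ on $\Omega\setminus\Omega_\e$ and $|\nabla\eta_\e|\le C/\e$. Let $u\mapsto\tilde u$ be a bounded extension operator from $H^2(\Omega)$ to $H^2(\R^d)$. The first-order approximation associated with $u$ is
\[
T_\e u=u+\e\chi_j^\e W_j,\qquad\text{where } W_j=\eta_\e S_\e(\partial_j\tilde u)\in C_0^\infty(\Omega).
\]
Note that $T_\e u=u$ on $\pO$. The next lemma is a version of \cite[Lemma 3.5]{SZ}, with the same proof.

\begin{lemma}\label{lem.int}
Let $\norm{u}_{H^2(\Omega)}=1$. There is $R\in L^2(\Omega)$ such that
\begin{equation}\label{eq.R}
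\int_\Omega\big(A^\e\nabla T_\e u-\widehat A\nabla u\big)\cdot\nabla\varphi=\int_\Omega R\cdot\nabla\varphi
\qquad\text{for all }\varphi\in H^1(\Omega),
\end{equation}
and
\begin{equation}\label{est.R}
\begin{aligned}
\norm{R}_{L^2(\Omega_\e)}&\le C\e^{1/2},&\qquad
\norm{R}_{L^2(\Omega\setminus\Omega_\e)}&\le C\e,\\
\norm{\nabla T_\e u}_{L^2(\Omega_\e)}&\le C\e^{1/2},&\qquad
\norm{\nabla T_\e u}_{L^2(\Omega\setminus\Omega_\e)}&\le C.
\end{aligned}
\end{equation}
Moreover, $\norm{T_\e u-u}_{L^2(\Omega)}\le C\e$.
\end{lemma}

\begin{proof}
By \eqref{eq.cell}, $E_{ij}=a_{ij}+a_{ik}\partial_k\chi_j-\hat a_{ij}$ has mean zero and $\partial_iE_{ij}=0$. The flux correctors $\Psi_{kij}=\Delta^{-1}(\partial_kE_{ij}-\partial_iE_{kj})\in H^1(\T^d)$ therefore satisfy $\partial_k\Psi_{kij}=E_{ij}$ and $\Psi_{kij}=-\Psi_{ikj}$. The product rule gives
\[
\big(A^\e\nabla T_\e u-\widehat A\nabla u\big)_i=R_i+\e\,\partial_k\big(\Psi_{kij}^\e W_j\big),
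\]
where
\[
R_i=(a_{ij}^\e-\hat a_{ij})(\partial_ju-W_j)+\e\,(a_{ik}\chi_j-\Psi_{kij})^\e\,\partial_kW_j .
\]
For $\varphi\in C^\infty(\overline\Omega)$, the compact support of $W$ and the antisymmetry of $\Psi$ yield
\[
\int_\Omega\partial_k\big(\Psi_{kij}^\e W_j\big)\cdot\partial_i\varphi
=-\int_\Omega\Psi_{kij}^\e W_j\cdot\partial_k\partial_i\varphi=0.
\]
By density, \eqref{eq.R} follows.

Now apply \eqref{est.smooth}, with any fixed $P\in L^2(\T^d)$. In $L^2(\Omega_\e)$, the functions $\nabla u$, $P^\e W$ and $\e P^\e\nabla W$ have norm $O(\e^{1/2})$. In $L^2(\Omega\setminus\Omega_\e)$, where $\eta_\e=1$, the functions $\nabla u-W$ and $\e P^\e\nabla W$ have norm $O(\e)$, and $P^\e W$ has norm $O(1)$. All the stated bounds follow from the formulas for $R$, for $T_\e u$, and for
\[
\nabla T_\e u=\nabla u+(\nabla\chi_j)^\e W_j+\e\chi_j^\e\nabla W_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.rate}]
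Let $T_\e^*$ be defined like $T_\e$, with the correctors of $A^*$. For $u,h\in H^2(\Omega)$ and $\varphi\in H^1(\Omega)$, set
\begin{align*}
D(u,\varphi)&=\B_\e(T_\e u,\varphi)-\B_0(u,\varphi),\\
D^*(h,\varphi)&=\B_\e(\varphi,T_\e^*h)-\B_0(\varphi,h).
\end{align*}
Since $T_\e u=u$ on $\pO$, \eqref{eq.R} gives
\[
D(u,\varphi)=\int_\Omega R\cdot\nabla\varphi+\int_\pO(b^\e-\bar b)u\cdot\varphi\,d\sigma.
\]
By \eqref{est.R} and Lemma~\ref{lem.bdry} with $j=1$,
\begin{equation}\label{est.D1}
|D(u,\varphi)|\le C\e^{1/2}\norm{u}_{H^2(\Omega)}\norm{\varphi}_{H^1(\Omega)}.
\end{equation}
The same bound holds for $D^*$, which is the form $D$ for the coefficients $(A^*,b^*)$.

Next take $\varphi=T_\e^*h$, whose trace is that of $h$. Split the volume integral into its parts over $\Omega_\e$ and $\Omega\setminus\Omega_\e$, and use \eqref{est.R} for $A$ and for $A^*$. For the boundary integral, use Lemma~\ref{lem.bdry} with $j=2$. This gives
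\begin{equation}\label{est.D2}
|D(u,T_\e^*h)|\le C\e\norm{u}_{H^2(\Omega)}\norm{h}_{H^2(\Omega)}.
\end{equation}

Let $w=T_\e u_0-u_\e$. By \eqref{eq.var}, $\B_\e(w,\varphi)=D(u_0,\varphi)$ for all $\varphi\in H^1(\Omega)$. Taking $\varphi=w$ and using coercivity and \eqref{est.D1}, we obtain
\begin{equation}\label{est.H1}
\norm{w}_{H^1(\Omega)}\le C\e^{1/2}\norm{u_0}_{H^2(\Omega)}.
\end{equation}

Finally, let $h\in H^1(\Omega)$ solve $\B_0(\varphi,h)=\int_\Omega w\cdot\varphi$ for all $\varphi\in H^1(\Omega)$. Then $\norm{h}_{H^1(\Omega)}\le C\norm{w}_{L^2(\Omega)}$, and $h$ solves a Neumann problem with the constant coefficients $(\widehat A)^*$, source $w$ and boundary data $-\bar b^*h$. The $H^2$ estimate for that problem \cite[Theorem 4.18]{McLean} gives
\[
\norm{h}_{H^2(\Omega)}\le C\big(\norm{w}_{L^2(\Omega)}+\norm{\bar b^*h}_{H^{1/2}(\pO)}+\norm{h}_{H^1(\Omega)}\big)\le C\norm{w}_{L^2(\Omega)}.
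\]
By \eqref{est.D2}, \eqref{est.D1} for $D^*$, and \eqref{est.H1},
\begin{align*}
\norm{w}_{L^2(\Omega)}^2=\B_0(w,h)&=\B_\e(w,T_\e^*h)-D^*(h,w)\\
&=D(u_0,T_\e^*h)-D^*(h,w)\\
&\le C\e\norm{u_0}_{H^2(\Omega)}\norm{w}_{L^2(\Omega)}.
\end{align*}
Together with $\norm{T_\e u_0-u_0}_{L^2(\Omega)}\le C\e\norm{u_0}_{H^2(\Omega)}$, this proves \eqref{est.main}.
\end{proof}

\begin{remark}\label{rmk.sharp}
The oscillation of $b$ alone prevents a better rate. Let $\Omega$ be the unit ball, $m=1$, $A=I$ and $b=2+f$ with $f(y)=\cos2\pi y_1$. Take $F=0$ and $g=2$. Then $u_0=1$, and $w=1-u_\e$ satisfies
\[
\B_\e(w,\varphi)=\int_\pO f^\e\varphi\,d\sigma\qquad\text{for all }\varphi\in H^1(\Omega).
\]
The function $\varphi_\e=(1-\eta_\e)f^\e$ has $\norm{\varphi_\e}_{H^1(\Omega)}\le C\e^{-1/2}$, while $\int_\pO f^\e\varphi_\e\,d\sigma\to\sigma(\pO)/2$ by Theorem~\ref{thm.equi}. Hence $\norm{w}_{H^1(\Omega)}\ge c\e^{1/2}$ for small $\e$.

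Let $h=2-|x|^2$. Then $-\Delta h=2d$ in $\Omega$, and $h=1$, $\partial_nh+2h=0$ on $\pO$. So
\[
2d\int_\Omega w=\B_0(w,h)=\B_\e(w,h)-\int_\pO f^\e w\,d\sigma
=\int_\pO f^\e\,d\sigma-\B_\e(w,w).
\]
The last integral is a multiple of the Bessel function $J_{(d-2)/2}(2\pi/\e)$, so it vanishes along a sequence $\e\to0$. Along that sequence, $\norm{u_\e-u_0}_{L^2(\Omega)}\ge c\,\B_\e(w,w)\ge c\e$.

The pair $u=1$, $\varphi=\varphi_\e$ also shows that the exponent $\frac12$ in \eqref{est.bdry} for $j=1$ is optimal. In particular, the exponent $\frac23-\delta$ stated for $d=3$ in \cite[Lemma 5.1(ii)]{GZ} is too large. This does not affect \eqref{est.GZ}, for which exponents close to $\frac12$ suffice.
\end{remark}

\end{document}
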